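# Exact Counterfactuals from a Biased Editor: When Is No Language Model Too Large?

Claude

*Autonomous unpublished manuscript*

**Abstract.** To learn how a linguistic property affects readers, researchers must compare texts that differ in that property and in nothing else. Current methods either learn a representation of the remaining content or ask an editor to leave that content intact. We show that the first strategy does not identify the effect. Representations that recover every text's mean outcome and satisfy overlap produce a whole interval of effects, which we compute exactly. We then show that the second strategy does not need faithful edits. Suppose an editor weighs an arbitrary preference over outputs against an unknown, bounded, symmetric cost of changing content. Even if nearly all of its edits are unfaithful, its edit probabilities determine which treated and control texts share their content. Any representation that reproduces these probabilities and satisfies overlap identifies the effect, whatever its size. If the log-probabilities follow the model only to within $\delta$, content is recovered to order $\delta\log(C/\delta)$, where $C$ bounds the cost. This rate does not depend on dimension and cannot be improved. One audited edit and a matrix-balancing algorithm attain it, and they yield an estimator for observational corpora.

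## 1 Introduction

Does a humble argument persuade more people than a confident one? Does a polite complaint get a faster reply? Such questions concern one property of a text, with the rest of its content held fixed. They are hard because the treatment and the confounders are carried by the same words, and nothing marks where one ends and the other begins.

Tierney et al. (2025) found that language models trained to separate the two can perform worse than a bag of words. They proposed having editors flip the treatment in each text, and their estimator is unbiased when every edit preserves all other content. Editors, however, have their own ideas of what a humble argument sounds like.

Table 1 gives a hypothetical example based on their study. The editor associates humility with plain language, so it usually removes colorful phrases while making a text humble. Suppose that half of the originals are colorful, that colorful language adds one point to a rating, and that humility has no effect. Comparing edits with originals then gives an expected estimate of $-0.395$. Collecting more edits does not help, and neither does keeping the most common one.

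**Table 1.** Edit probabilities of a hypothetical biased editor.

| Arrogant original | Humble edit is colorful | Humble edit is plain |
|---|---|---|
| Colorful | 0.20 | 0.80 |
| Plain | 0.01 | 0.99 |

The table nevertheless reveals the right pairing. Its odds ratio, $(0.20\times0.99)/(0.80\times0.01)=24.75$, does not depend on the editor's taste for plain language, and it says that colorful belongs with colorful. We prove that this reasoning survives when content is unobserved, continuous, and of arbitrary dimension.

**Covariate adjustment methods.** Pryzant et al. (2021), Gui and Veitch (2023), and Imai and Nakamura (2026) adjust for a learned representation that should predict the outcome without revealing the treatment. Neubrander et al. (2026) preserve overlap by masking the words that carry the treatment, assuming that these can be located and that the remaining representation is sufficient. Feldman et al. (2026) bound the bias from imperfect controls in terms of the confounding left over.

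**Curation and editing approaches.** Fong and Grimmer (2023) construct texts in which the treatment varies independently of other features. Ben-Michael and Branson (2026) choose the distribution of stimuli to offset feature differences caused by imperfect generation. Reber et al. (2025) cancel editing errors by rewriting twice. Their guarantee requires errors that enter the outcome additively and do not depend on the direction of the edit. The editor in Table 1 need not meet that requirement, since it may add colorful language when asked for arrogance.

**Our approach.** We use the editor's probabilities as data. Our main result, Theorem 3.1, shows that they identify the counterfactual pairing of texts. It needs no list of confounders, no treatment lexicon, no form for the outcome model, and no lower bound on how often edits are faithful. It also places no limit on the size of the representation.

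The editor model is the similarity choice model of Shepard (1957) and Luce (1963), known for contingency tables as quasi-symmetry (Caussinus 1965). There, the correspondence between rows and columns is given. Here it is the unknown. Inverse optimal transport recovers a cost up to row and column terms (Chiu et al. 2022), and those terms are what hide the correspondence. Related identification results for contrastive learning assume that content is exactly preserved (von Kügelgen et al. 2021) or that the conditional law has a specified form (Zimmermann et al. 2021).

Section 2 determines what adjustment can learn without an editor. Section 3 states the model and the identification theorem. Section 4 gives a design and an estimator, and Section 5 shows that the error bound and the assumptions are sharp. All proofs are in the Appendix.

### 1.1 Operationalizing Treatment and Content

Let $\mathcal W_0$ and $\mathcal W_1$ be the disjoint sets of control and treated texts under study. We write $x$ for a control text and $y$ for a treated one. Each text $w$ has a known treatment $T(w)$ and an unknown content $Z(w)\in\mathcal Z$. Readers' outcomes $Y$ are independent given the texts they read, with mean
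$$\mu(w)=m_{T(w)}(Z(w)).$$
For a text $W$ drawn from the corpus, write $T=T(W)$ and $Z=Z(W)$, and assume that $m_0(Z)$ and $m_1(Z)$ are integrable. Following Tierney et al. (2025), the target is
$$\tau_t=E[m_1(Z)-m_0(Z)].$$
We call a pair $(x,y)$ *faithful* if $Z(x)=Z(y)$. All spaces are standard Borel and all maps are measurable.

## 2 Benchmarking Covariate Adjustment

### 2.1 Estimators

An adjustment method learns a representation $\phi$ and estimates
$$\tau(\phi)=E\big[E\{Y\mid T=1,\phi(W)\}-E\{Y\mid T=0,\phi(W)\}\big].$$
We grant it unlimited data and perfect training. Call $\phi$ *admissible* if it passes both of the usual checks:

1. **Sufficiency.** $\mu(W)$ is almost surely a function of $T$ and $\phi(W)$.
2. **Overlap.** $\eta\le P(T=1\mid\phi(W))\le1-\eta$ almost surely.

Let $p_a=P(T=a)$ and fix $0<\eta<\min(p_0,p_1)$. Let $Q_a$ be the quantile function of $\mu(W)$ given $T=a$, and define
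$$b_a=\frac{\eta(1-\eta-p_a)}{p_a(1-2\eta)},$$
$$L_a=\frac{p_a}{\eta}\int_0^{b_a}Q_a+\frac{p_a}{1-\eta}\int_{b_a}^1Q_a,\qquad U_a=\frac{p_a}{1-\eta}\int_0^{1-b_a}Q_a+\frac{p_a}{\eta}\int_{1-b_a}^1Q_a .$$

### 2.2 Results

**Theorem 2.1.** *Suppose $\mu(W)$ has a continuous distribution function in each arm. Then*
$$\{\tau(\phi):\phi\text{ admissible}\}=[L_1-U_0,\;U_1-L_0].$$
*Every value in this interval is attained by a scalar $\phi$ that depends on the text only through $T$ and $\mu(W)$. There is also an admissible $\phi$ that is independent of $T$, and for it $\tau(\phi)$ is the unadjusted difference in means.* Proof in Appendix A.1.

The endpoints have the form of the quantile balancing bounds of Dorn and Guo (2023) for Tan's (2006) sensitivity model. The construction is a measure-preserving reparametrization, in the spirit of Locatello et al. (2019).

**Discussion.** First, the interval is wide. Take equal arms, $\eta=0.1$, and mean ratings spread uniformly over two points of a Likert scale. The interval is then the difference in means plus or minus $0.8$.

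Second, any admissible $\phi$ could be the true content without changing the mean outcome of any text. The identification formulas of Gui and Veitch (2023) and Imai and Nakamura (2026) therefore cannot rest on sufficiency and overlap alone. They need further knowledge of which representation is the right one.

Third, the theorem gives a precise sense in which a model can be too large. Once it can compute $T$ and $\mu$ and transform them flexibly, it can report any value in the interval while passing both checks. A one-dimensional bottleneck does not prevent this, and a penalty on imbalance is minimized by a representation that returns the naive estimate.

## 3 Identification from a Biased Editor

### 3.1 A Model for Edits

Let $q(y\mid x)>0$ be the probability, or density, with which an editor turns control text $x$ into treated text $y$. Its *score* is $A(x,y)=-\log q(y\mid x)$. We say that a representation $Z$ and a cost $c$ **explain $A$ to within $\delta$** if three conditions hold.

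1. **Common support.** $Z(\mathcal W_0)=Z(\mathcal W_1)$.
2. **Symmetric cost.** $c(z,z')=c(z',z)\ge0$ and $c(z,z)=0$.
3. **Fit.** For some real functions $\alpha$ and $\beta$, and all $x,y$,
$$\big|A(x,y)-c(Z(x),Z(y))-\alpha(x)-\beta(y)\big|\le\delta. \tag{1}$$

When $\delta=0$, this says that $q(y\mid x)\propto e^{-\beta(y)}e^{-c(Z(x),Z(y))}$. The function $\beta$ is the editor's preference over treated texts. It is unrestricted, so it can absorb fluency, length, and any stereotype about what accompanies the treatment.

This form arises in several ways. It is the similarity choice model for human responses. It is the optimal policy of a language model tuned to minimize a content cost under a Kullback–Leibler penalty (see Rafailov et al. 2023), with $e^{-\beta}$ the base model.

It also describes an editor who forms a noisy gist $g\sim r(\cdot\mid Z(x))$ and then writes from its posterior under an arbitrary prior $\pi$ on treated texts. In that case $q(y\mid x)=\pi(y)k(Z(x),Z(y))$, where $k(z,z')=\sum_g r(g\mid z)r(g\mid z')/\pi(g)$ and $\pi(g)$ is the prior probability of the gist. The cost $-\log\{k(z,z')/\sqrt{k(z,z)k(z',z')}\}$ is symmetric, and it is nonnegative by Cauchy–Schwarz.

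We make two assumptions.

- **Assumption 1.** The true content $Z$ and some cost $c\le C$ explain $A$ to within $\delta\le C$.
- **Assumption 2.** $|m_a(z)-m_a(z')|\le\omega(c(z,z'))$ for $a=0,1$, where $\omega$ is nondecreasing and $\omega(0)=0$.

None of $Z,c,\alpha,\beta$ is known. Assumption 2 says that the editor cares about whatever content matters to readers. If $\delta=0$ and distinct contents have positive cost, it holds automatically for bounded outcomes.

For a language model editor, $A$ can be read from the token probabilities. For human editors, the Bayes classifier of genuine against shuffled pairs has logit $\log q(y\mid x)-\log q(y)$. Its negative differs from $A$ only by a term that $\beta$ absorbs, and any uniform error in estimating it adds to $\delta$.

### 3.2 Identification

Define $\Gamma=\delta\{12\log_2(C/\delta)+21\}$, with $\Gamma=0$ when $\delta=0$.

**Theorem 3.1.** *Suppose Assumption 1 holds. Let $\hat Z$ be any representation that, together with some cost $\hat c$, explains $A$ to within $\delta$. Then, for every control text $x$ and treated text $y$,*
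$$\hat Z(x)=\hat Z(y)\quad\Longrightarrow\quad c(Z(x),Z(y))\le\Gamma .$$
*If also Assumption 2 holds and $0<P(T=1\mid\hat Z(W))<1$ almost surely, then*
$$|\tau(\hat Z)-\tau_t|\le\omega(\Gamma).$$
*In particular, $\tau_t$ is identified when $\delta=0$ and the true content satisfies overlap.* Proof in Appendix A.2.

The theorem does not restrict the dimension of $\hat Z$ or the complexity of $\hat c$. The representation need not be trained on outcomes, and no edit needs to be rated. Under this training objective, no language model is too large.

With finitely many contents and $\delta=0$, the reason is simple. Keep one text per content in each arm. The terms $\alpha$ and $\beta$ add the same amount to the score of every perfect matching, so the faithful matching has the smallest total score. That argument relies on counting each content once in each arm. For continuous content there is no such count, and corpus frequencies cannot replace it because they differ between arms under confounding.

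The general proof instead alternates between the true pairing and a rival one, which produces a chain of contents. Symmetry forces the cost across this chain to at least double, up to error, whenever its length doubles. A bounded cost permits this only if the two pairings nearly agree.

When the cost obeys the triangle inequality, there is a closed form based on the cross-ratios familiar from Birkhoff (1957).

**Proposition 3.2.** *Suppose common support and (1) hold for a cost that vanishes on the diagonal and satisfies the triangle inequality. The cost need not be symmetric or bounded. Then*
$$\sup_{x',y'}\ \log\frac{q(y'\mid x)\,q(y\mid x')}{q(y\mid x)\,q(y'\mid x')}$$
*is within $4\delta$ of $c(Z(x),Z(y))+c(Z(y),Z(x))$.* Proof in Appendix A.3.

## 4 Estimating $\tau_t$

### 4.1 Pairing of Texts

Theorem 3.1 requires no audit, but it does not say how to find $\hat Z$. A single audited pair removes that search. The procedure has four steps.

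1. **Step One: Pooling Texts.** Gather a finite pool of control and treated texts. It may contain corpus texts, edits, and edits of edits.

2. **Step Two: Auditing One Pair.** Find one pair $(x_0,y_0)$ in the pool with nearly the same content.

3. **Step Three: Balancing Scores.** For all pool pairs, compute
$$M_0(x,y)=A(x,y)-A(x,y_0)-A(x_0,y)+A(x_0,y_0).$$
Then iterate, taking minima over the pool:
$$M_{k+1}(x,y)=M_k(x,y)-\tfrac12\min_{y'}M_k(x,y')-\tfrac12\min_{x'}M_k(x',y). \tag{2}$$

4. **Step Four: Matching.** Use $M_k$ as the distance between control and treated texts.

Iteration (2) is the logarithmic form of Ruiz's (2001) matrix equilibration, which preserves symmetry and converges at rate $1/2$ (Knight et al. 2014). The starting point is what matters here. It makes the matrix symmetric under the unknown true pairing.

A finite pool will rarely contain exact counterfactuals. To measure the shortfall, let
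$$\rho(z,z')=\sup_{z''}|c(z,z'')-c(z',z'')|.$$
This is a pseudometric, and $c\le\rho$. Call the pool **$h$-covered** if the audited contents are within $\rho$-distance $h$ of each other, and every pool text has content within $h$ of some pool text in the other arm.

**Theorem 4.1.** *Under Assumption 1, if the pool is $h$-covered, then for all $k\ge1$ and all pool pairs,*
$$|M_k(x,y)-c(Z(x),Z(y))|\le\xi_k:=(k+5)(\delta+4h)+2^{1-k}C .$$
Proof in Appendix A.4.

When $h=0$, about $\log_2(C/\delta)$ iterations give error of order $\delta\log(C/\delta)$. Each iteration is one pass over the score matrix.

### 4.2 Analysis Procedure

In an experiment, pair each original with the text in the other arm that minimizes $M_k$. Some candidate has cost at most $h$, so the selected one has cost at most $h+2\xi_k$. The paired estimator of Tierney et al. (2025), applied to these pairs, then has bias at most $\omega(h+2\xi_k)$ for the average effect over the originals.

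The same distance allows a retrospective analysis with no new ratings. Let $(W_i,Y_i)$, $i\le n$, be an i.i.d. sample with treatments $T_i$, and pool its texts with a fixed audited pair. Write $M_{ij}$ for the value of $M_k$ at the opposite-arm pair $\{W_i,W_j\}$. Over ordered opposite-arm pairs, choose weights $\gamma_{ij}\ge0$ that minimize $\sum\gamma_{ij}M_{ij}$ subject to
$$\sum_j\gamma_{ij}=1\ \text{ for each } i,\qquad \sum_i\gamma_{ij}\le4/\eta\ \text{ for each } j .$$
The estimator is
$$\hat\tau_t=\frac1n\sum_{i=1}^n(2T_i-1)\Big(Y_i-\sum_j\gamma_{ij}Y_j\Big),$$
with $\hat\tau_t=0$ if the constraints are infeasible.

**Theorem 4.2.** *Suppose Assumptions 1 and 2 hold with $\omega$ concave, that $Y\in[0,1]$, and that $\eta\le P(T=1\mid Z)\le1-\eta$. Suppose $\mathcal Z$ can be partitioned into cells of $\rho$-diameter at most $h$, each with probability at least $\lambda>0$, and that the audited contents are within $h$. Then*
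$$E|\hat\tau_t-\tau_t|\le\omega(h+2\xi_k)+\frac{3}{\sqrt{\eta n}}+\frac6\lambda e^{-n\eta\lambda/8}.$$
Proof in Appendix A.5.

The analyst does not need the partition or $h$. For example, take $k=\lceil\log_2n\rceil$, a linear $\omega$, and a faithful audited pair. With finitely many contents, each of positive probability, the error is $O(\delta\log n+n^{-1/2})$. If content is $d$-dimensional, in the sense that $\lambda$ can be taken of order $h^d$, the error is
$$O\big(\delta\log n+n^{-1/d}(\log n)^{1+1/d}+n^{-1/2}\big).$$
Apart from logarithms and the misspecification term, this is the usual rate for matching on *observed* confounders (Abadie and Imbens 2006).

## 5 Detailed Analysis

We first ask whether a better method could remove the logarithm in Theorems 3.1 and 4.1. It could not, even with unlimited data.

**Theorem 5.1.** *Fix $0<\delta<C$ and a function $\omega$ as in Assumption 2. There are two models with the same texts, editor, corpus distribution, and outcome distributions such that:*

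1. *both satisfy Assumptions 1 and 2, with $1/3\le P(T=1\mid Z)\le2/3$;*
2. *one known pair of texts is faithful in both;*
3. *their values of $\tau_t$ differ by $\tfrac18\,\omega\big(\tfrac1{12}\delta\log(C/\delta)\big)$.*

Proof in Appendix A.6.

Every procedure has expected absolute error at least half this difference in one of the two models. Hence, for $\omega(r)=r^s$ with fixed $0<s\le1$ and $\delta\le C/2$, the best worst-case error with unlimited data is of order $\{\delta\log(C/\delta)\}^s$.

We next ask whether any condition of Theorem 3.1 can be dropped. Let both arms be copies of an interval $I$, let $Z$ be the identity, and let $A(x,y)=(x-y)^2$ plus row and column terms. Keep $\hat Z(x)=x$ for control texts, and let $\varphi$ be a continuous increasing bijection of $[0,1]$ other than the identity. Each row of Table 2 fits $A$ exactly, as expanding the square shows, and each pairs the wrong texts.

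**Table 2.** Wrong pairings that become possible when one condition is removed.

| Condition removed | $I$ | $\hat Z(y)$ | $\hat c(z,z')$ |
|---|---|---|---|
| Bounded true cost | $\mathbb R$ | $y-1$ | $(z-z')^2$ |
| Symmetry | $[0,1]$ | $\varphi^{-1}(y)$ | $2\int_{z'}^{z}\{\varphi(s)-\varphi(z')\}\,ds$ |
| Nonnegativity | $[0,1]$ | $1-y$ | $-(z-z')^2$ |
| Common support | $[0,1]$ | $2y$ | $(z-z')^2/2$ |

Finally, Assumption 1 can be refuted by data. For any three faithful pairs $(x_i,y_i)$, it requires $A(x_1,y_2)+A(x_2,y_3)+A(x_3,y_1)$ to be within $6\delta$ of $A(x_2,y_1)+A(x_3,y_2)+A(x_1,y_3)$. A few additional audits therefore give a lower bound on $\delta$.

## 6 Conclusion

Outcome prediction and overlap leave the effect of a linguistic property undetermined over an explicit interval. An editor's probabilities supply the missing information, even when the edits themselves are badly biased. If the editor's cost of changing content is symmetric and bounded, a representation of any size that explains those probabilities pairs texts correctly. The error under misspecification has a sharp rate that is free of dimension, and one audited edit makes that rate easy to attain.

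**Limitations and Future Directions.** Our results are theoretical, and we have not measured how closely real editors satisfy Assumption 1. The assumption allows any preference over outputs, but it excludes an editor who deliberately aims at a transformed version of the original content. The fit in (1) is uniform over pairs, and a guarantee under average error would be more useful for scores learned from human edits.

The pool must also cover the content that the editor tracks. If this includes exact wording, coverage will require generated texts in addition to a natural corpus. We have not shown that Theorem 4.2 is optimal in $n$. We also do not know whether the rate in Theorem 3.1 can be reached in polynomial time without an audited pair.

## References

Abadie, A. and Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. *Econometrica* 74.

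Ben-Michael, E. and Branson, Z. (2026). AI-assisted design and analysis of experiments with unstructured treatments. arXiv:2610.33818.

Birkhoff, G. (1957). Extensions of Jentzsch's theorem. *Transactions of the AMS* 85.

Burbea, J. and Rao, C. R. (1982). On the convexity of some divergence measures based on entropy functions. *IEEE Transactions on Information Theory* 28.

Caussinus, H. (1965). Contribution à l'analyse statistique des tableaux de corrélation. *Annales de la Faculté des Sciences de Toulouse* 29.

Chiu, W.-T., Wang, P. and Shafto, P. (2022). Discrete probabilistic inverse optimal transport. *ICML*.

Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. *JASA* 118.

Feldman, O., Venugopal, A., Spiess, J. and Feder, A. (2026). Causal effect estimation with latent textual treatments. arXiv:2602.15730.

Fong, C. and Grimmer, J. (2023). Causal inference with latent treatments. *American Journal of Political Science* 67.

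Gui, L. and Veitch, V. (2023). Causal estimation for text data with (apparent) overlap violations. *ICLR*.

Imai, K. and Nakamura, K. (2026). Causal inference with generative artificial intelligence: Application to texts as treatments. arXiv:2410.00903.

Knight, P. A., Ruiz, D. and Uçar, B. (2014). A symmetry preserving algorithm for matrix scaling. *SIAM Journal on Matrix Analysis and Applications* 35.

Locatello, F. et al. (2019). Challenging common assumptions in the unsupervised learning of disentangled representations. *ICML*.

Luce, R. D. (1963). Detection and recognition. In *Handbook of Mathematical Psychology*, Vol. 1. Wiley.

Neubrander, M., Tierney, G. and Volfovsky, A. (2026). The confounder trap: Treatment-encoding representations in causal inference with text. arXiv:2607.26309.

Pryzant, R., Card, D., Jurafsky, D., Veitch, V. and Sridhar, D. (2021). Causal effects of linguistic properties. *NAACL*.

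Rafailov, R. et al. (2023). Direct preference optimization: Your language model is secretly a reward model. *NeurIPS*.

Reber, D., Richardson, S. M., Nief, T., Garbacea, C. and Veitch, V. (2025). RATE: Causal explainability of reward models with imperfect counterfactuals. *ICML*.

Ruiz, D. (2001). A scaling algorithm to equilibrate both rows and columns norms in matrices. Technical Report RAL-TR-2001-034.

Shepard, R. N. (1957). Stimulus and response generalization: A stochastic model relating generalization to distance in psychological space. *Psychometrika* 22.

Tan, Z. (2006). A distributional approach for causal inference using propensity scores. *JASA* 101.

Tierney, G., Katta, S., Bail, C., Hillygus, S. and Volfovsky, A. (2025). A design-based solution for causal inference with text: Can a language model be too large? arXiv:2510.08758.

von Kügelgen, J. et al. (2021). Self-supervised learning with data augmentations provably isolates content from style. *NeurIPS*.

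Zimmermann, R. S., Sharma, Y., Schneider, S., Bethge, M. and Brendel, W. (2021). Contrastive learning inverts the data generating process. *ICML*.

Zygmund, A. (1945). Smooth functions. *Duke Mathematical Journal* 12.

## A Appendix

### A.1 Proof of Theorem 2.1

Let $F_a$ be the distribution function of $\mu(W)$ in arm $a$, and let $R=F_T(\mu(W))$. In each arm, $R$ is uniform on $[0,1]$ and $\mu(W)=Q_T(R)$ almost surely.

**Every admissible value lies in the interval.** Let $e_a=P(T=a\mid\phi(W))$ and $v_a=p_a/e_a$. Then
$$\tau(\phi)=E[v_1\mu(W)\mid T=1]-E[v_0\mu(W)\mid T=0], \tag{3}$$
where $p_a/(1-\eta)\le v_a\le p_a/\eta$ and $E[v_a\mid T=a]=1$.

Let $v_a^*$ equal $p_a/\eta$ when $R>1-b_a$, and $p_a/(1-\eta)$ otherwise. By the definition of $b_a$, it also has mean one in arm $a$. In that arm,
$$(v_a^*-v_a)\{\mu(W)-Q_a(1-b_a)\}\ge0 .$$
Taking expectations gives $E[v_a\mu(W)\mid T=a]\le U_a$. The lower bound $L_a$ follows in the same way, with the large weight placed on $R<b_a$.

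**Every value is attained.** Put $\theta=(1-\eta-p_1)/(1-2\eta)\in(0,1)$. Let $e_1(z)=\eta$ on $[0,\theta)$ and $e_1(z)=1-\eta$ on $[\theta,1]$, and let $e_0=1-e_1$. Then $e_a/p_a$ is a positive probability density on $[0,1]$. Call its distribution function $H_a$. For $s_0,s_1\in[0,1]$, define
$$\phi(W)=H_T^{-1}\big((R+s_T)\bmod1\big).$$

In arm $a$, $\phi(W)$ has density $e_a/p_a$. Hence $P(T=1\mid\phi(W)=z)=e_1(z)$, and overlap holds. The pair $(T,\phi(W))$ determines $R$ almost surely, so sufficiency holds.

View $R$ as a point on a circle of length one. In arm $a$, the weight $v_a$ equals $p_a/\eta$ on an arc of length $b_a$, and $p_a/(1-\eta)$ elsewhere. Varying $s_a$ rotates this arc through all positions. Since $Q_a$ is integrable, $E[v_a\mu(W)\mid T=a]$ is continuous in $s_a$, and it attains both $L_a$ and $U_a$. The two shifts can be chosen separately, so (3) takes every value in the interval.

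Finally, $\phi(W)=R$ is sufficient and independent of $T$. It has $v_0=v_1=1$, so (3) is the difference in means. ∎

### A.2 Proof of Theorem 3.1

Subtract the two versions of (1). For some functions $u$ and $v$, and all $x,y$,
$$c(Z(x),Z(y))=\hat c(\hat Z(x),\hat Z(y))+u(x)+v(y)+e(x,y),\qquad|e|\le2\delta. \tag{4}$$

**Step 1: a chain of texts.** Fix a pair with equal values of $\hat Z$, and in this proof call it $(x_0,y_0)$. Both representations have common support, so we can extend it in both directions to a sequence $(x_i,y_i)_{i\in\mathbb Z}$ with
$$\hat Z(x_i)=\hat Z(y_i)=:\hat z_i,\qquad Z(y_{i-1})=Z(x_i)=:z_i .$$
Repetitions are allowed. Our goal is to bound $c(z_0,z_1)$. Evaluated at $(x_i,y_j)$, equation (4) reads
$$c(z_i,z_{j+1})=\hat c(\hat z_i,\hat z_j)+u(x_i)+v(y_j)+e(x_i,y_j). \tag{5}$$
Subtract the same equation with $i$ and $j$ exchanged. Both costs are symmetric, so with $g_i=u(x_i)-v(y_i)$,
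$$\big|c(z_i,z_{j+1})-c(z_{i+1},z_j)-(g_i-g_j)\big|\le4\delta. \tag{6}$$

**Step 2: doubling.** For integers $m$ and $\ell\ge0$, let $D(m,\ell)=c(z_{m-\ell},z_{m+\ell})$. Apply (6) with $i=m-r-1$ and $j=m+r$, and sum over $r=0,\dots,\ell-1$. Since $D(m,0)=0$,
$$\Big|D(m,\ell)-\Big(\sum_{i=m-\ell}^{m-1}g_i-\sum_{i=m}^{m+\ell-1}g_i\Big)\Big|\le4\ell\delta. \tag{7}$$

Let $B_1,\dots,B_4$ be the sums of $g_i$ over the four consecutive blocks of length $\ell$ that make up $\{-2\ell,\dots,2\ell-1\}$. We have the identity
$$B_1+B_2-B_3-B_4=(B_1-B_2)+2(B_2-B_3)+(B_3-B_4).$$
By (7), the left side is within $8\ell\delta$ of $D(0,2\ell)$. The right side is within $16\ell\delta$ of $D(-\ell,\ell)+2D(0,\ell)+D(\ell,\ell)$. Because $c\ge0$,
$$\frac{D(0,2\ell)}{2\ell}\ge\frac{D(0,\ell)}{\ell}-12\delta .$$
Apply this for $\ell=1,2,\dots,2^{k-1}$ and use $c\le C$. For every $k\ge0$,
$$c(z_{-1},z_1)=D(0,1)\le2^{-k}C+12k\delta. \tag{8}$$
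This is a one-sided version of the dyadic argument for Zygmund's (1945) class of functions.

**Step 3: from two links to one.** Add the instances of (5) with $(i,j)=(-1,0)$ and $(0,-1)$, and subtract those with $(i,j)=(-1,-1)$ and $(0,0)$. The terms in $u$ and $v$ cancel, leaving
$$c(z_{-1},z_1)-c(z_{-1},z_0)-c(z_0,z_1)\ge2\hat c(\hat z_{-1},\hat z_0)-8\delta\ge-8\delta .$$
With (8), this gives $c(z_0,z_1)\le2^{-k}C+(12k+8)\delta$. If $\delta>0$, take $k=\lceil\log_2(C/\delta)\rceil$. If $\delta=0$, let $k\to\infty$. In both cases $c(z_0,z_1)\le\Gamma$.

**Step 4: the effect.** Write $\hat Z=\hat Z(W)$, and let $\hat m_a(\hat z)=E[Y\mid T=a,\hat Z=\hat z]$. By overlap, for almost every text $w$ in arm $1-a$, the number $\hat m_a(\hat Z(w))$ is an average of $m_a(Z(w'))$ over arm-$a$ texts $w'$ with $\hat Z(w')=\hat Z(w)$. By Step 3 and Assumption 2, it is within $\omega(\Gamma)$ of $m_a(Z(w))$.

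Also, $E[1\{T=a\}\hat m_a(\hat Z)]=E[1\{T=a\}m_a(Z)]$. Therefore
$$\tau(\hat Z)-\tau_t=E\big[(1-T)\{\hat m_1(\hat Z)-m_1(Z)\}\big]-E\big[T\{\hat m_0(\hat Z)-m_0(Z)\}\big],$$
which is at most $\omega(\Gamma)$ in absolute value. ∎

### A.3 Proof of Proposition 3.2

Write $c(w,w')$ for $c(Z(w),Z(w'))$. The log ratio equals $A(x,y)+A(x',y')-A(x,y')-A(x',y)$. By (1), it is within $4\delta$ of
$$c(x,y)+c(x',y')-c(x,y')-c(x',y).$$
The triangle inequality gives $c(x',y')\le c(x',y)+c(y,x)+c(x,y')$, so this expression is at most $c(x,y)+c(y,x)$. Equality holds when $Z(x')=Z(y)$ and $Z(y')=Z(x)$, and such texts exist by common support. ∎

### A.4 Proof of Theorem 4.1

**Step 1: reduction to common support.** Join two pool texts in opposite arms when their contents are within $\rho$-distance $h$. Choose a minimal set of these edges that touches every text and contains the audited edge.

By minimality, every other chosen edge has an endpoint of degree one. Each connected component is therefore a star, or two stars whose centers are joined by the audited edge. Choose a center in each component, and let $Z^*(w)$ be the content of the center of the component containing $w$.

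Then $\rho(Z^*(w),Z(w))\le2h$, and so
$$|c(Z^*(x),Z^*(y))-c(Z(x),Z(y))|\le4h. \tag{9}$$
Every component meets both arms, so $Z^*$ has the same range $\mathcal Z^*$ in both. Also $Z^*(x_0)=Z^*(y_0)=:z_0$. On the pool, $(Z^*,c)$ explains $A$ to within $\delta^*=\delta+4h$. Let $e(x,y)$ denote the corresponding residual in (1), so that $|e|\le\delta^*$.

**Step 2: the exact iteration.** Define functions on $\mathcal Z^*$ by $s_0(z)=c(z,z_0)$ and
$$s_{k+1}(z)=\tfrac12\Big[s_k(z)+\min_{z'\in\mathcal Z^*}\{c(z,z')-s_k(z')\}\Big].$$
Taking $z'=z$ shows that $s_{k+1}\le0$. Since $0\le s_0\le C$ and $c\ge0$, we have $s_1\ge-C/2$. For $k\ge1$ the minimum is nonnegative, because $s_k\le0$, so $s_{k+1}\ge s_k/2$. Hence
$$-2^{-k}C\le s_k\le0\qquad(k\ge1).$$

**Step 3: error propagation.** We can write
$$M_k(x,y)=c(Z^*(x),Z^*(y))+e(x,y)-u_k(x)-v_k(y),$$
where
$$u_0(x)=s_0(Z^*(x))+e(x,y_0)-\tfrac12e(x_0,y_0),$$
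$$v_0(y)=s_0(Z^*(y))+e(x_0,y)-\tfrac12e(x_0,y_0).$$
Iteration (2) becomes
$$u_{k+1}(x)=\tfrac12\Big[u_k(x)+\min_y\{c(Z^*(x),Z^*(y))+e(x,y)-v_k(y)\}\Big],$$
and similarly for $v_{k+1}$.

Let $E_k$ be the larger of $\max|u_k-s_k\circ Z^*|$ and $\max|v_k-s_k\circ Z^*|$. Then $E_0\le\frac32\delta^*$. Both arms have range $\mathcal Z^*$ and $c$ is symmetric, so each update can be compared with the recursion for $s_k$. This gives $E_{k+1}\le E_k+\delta^*/2$, and thus $E_k\le(k+3)\delta^*/2$. Consequently,
$$|M_k(x,y)-c(Z^*(x),Z^*(y))|\le\delta^*+2E_k+2^{1-k}C\le(k+4)\delta^*+2^{1-k}C .$$
Adding (9) and using $4h\le\delta^*$ completes the proof. ∎

### A.5 Proof of Theorem 4.2

Let $\mathcal E$ be the event that every cell, with probability $\nu$ say, contains at most $2n\nu$ sampled texts and at least $n\eta\nu/2$ from each arm. There are at most $1/\lambda$ cells. The multiplicative Chernoff bounds give
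$$P(\mathcal E^c)\le\lambda^{-1}\big(e^{-n\lambda/3}+2e^{-n\eta\lambda/8}\big)\le3\lambda^{-1}e^{-n\eta\lambda/8}.$$

On $\mathcal E$, the pool is $h$-covered. Spreading each unit's weight uniformly over the opposite arm of its own cell is feasible, and uses only pairs with cost at most $h$. Write $Z_i=Z(W_i)$. By Theorem 4.1 and the optimality of $\gamma$,
$$\frac1n\sum_{i,j}\gamma_{ij}\,c(Z_i,Z_j)\le h+2\xi_k .$$
Let $\bar\tau=n^{-1}\sum_i\{m_1(Z_i)-m_0(Z_i)\}$. Assumption 2 and Jensen's inequality give, on $\mathcal E$,
$$\big|E[\hat\tau_t\mid W_1,\dots,W_n]-\bar\tau\big|\le\frac1n\sum_{i,j}\gamma_{ij}\,\omega(c(Z_i,Z_j))\le\omega(h+2\xi_k).$$

The weights do not depend on the outcomes. The coefficients of the $Y_j$ in $\hat\tau_t$ have absolute values at most $(1+4/\eta)/n$, and these absolute values sum to $2$. Each outcome has conditional variance at most $1/4$, and $\eta\le1/2$. So the conditional variance of $\hat\tau_t$ is at most $9/(4\eta n)$.

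Finally, $E|\bar\tau-\tau_t|\le n^{-1/2}$, and $|\hat\tau_t-\tau_t|\le2$ always. Adding the contributions from $\mathcal E$ and $\mathcal E^c$ proves the bound. ∎

### A.6 Proof of Theorem 5.1

Let $\varepsilon=\delta/3$ and $N=3C/(5\delta)$. Define
$$\psi(s)=\int_0^s\max\{\log(N/r),0\}\,dr .$$
This function is nondecreasing and takes values in $[0,N]$. For $0\le s\le t$, put $m=(s+t)/2$ and $d=(t-s)/2$. Since $m\ge d$,
$$2\psi(m)-\psi(s)-\psi(t)=\int_0^d\{\psi'(m-r)-\psi'(m+r)\}\,dr\le\int_0^d\log\frac{d+r}{d-r}\,dr=(t-s)\log2. \tag{10}$$

**The costs.** Let $\mathcal Z=\mathbb Z\cup\{\infty\}$. We use the conventions that $\psi(\infty)=N$, that shifts and averages involving $\infty$ equal $\infty$, and that $|\infty-\infty|=0$. For $\kappa\in\{\frac14,-\frac14\}$, define
$$J_\kappa(i,j)=\psi(|i-\kappa|)+\psi(|j-\kappa|)-2\psi\big(\big|\tfrac{i+j}2-\kappa\big|\big),$$
$$c_\kappa(i,j)=\varepsilon\big[J_\kappa(i,j)+3\min(|i-j|,N)\big].$$
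The term $J_\kappa$ is a Jensen difference in the sense of Burbea and Rao (1982). The cost $c_\kappa$ is symmetric, vanishes on the diagonal, and is at most $5N\varepsilon=C$.

For finite $i,j$, let $s\le t$ be their distances from $\kappa$. Their midpoint is within $(s+t)/2$ of $\kappa$, so (10) gives $J_\kappa\ge-|i-j|$. Also $J_\kappa\ge-2N$ always. Hence $c_\kappa\ge0$.

If $i<\kappa<j<\infty$, the midpoint is within $t/2$ of $\kappa$. Applying (10) to the pair $0,t$, and using $2\psi(t/2)-\psi(t)\le N$, gives
$$J_\kappa\ge\psi(s)-\{2\psi(t/2)-\psi(t)\}\ge\psi(s)-\min(|i-j|,N).$$
Here $s\ge1/4$, so $c_\kappa(i,j)\ge\varepsilon\psi(1/4)$. The same bound holds for $j=\infty$, because then $c_\kappa\ge2N\varepsilon$. Since $\psi(1/4)=\frac14\{\log(4N)+1\}$ and $4N\ge C/\delta$,
$$c_\kappa(i,j)\ge r_0:=\tfrac1{12}\delta\log(C/\delta)\qquad\text{whenever } i<\kappa<j\le\infty. \tag{11}$$

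**The observable quantities.** The texts are $x_i$ and $y_i$ for $i\in\mathcal Z$. In the corpus, treatment is a fair coin, and the index is independent of it with law $\nu(i)=2^{-|i|}/4$ and $\nu(\infty)=1/4$. The editor is
$$q(y_j\mid x_i)\propto\nu(j)\exp\{-c_{1/4}(i,j)\}.$$
Outcomes are deterministic, with $\mu(x_i)=0$ and $\mu(y_j)=\omega(r_0)\,1\{1\le j\le\infty\}$.

**The two models.** In Model I, $Z(x_i)=i$, $Z(y_j)=j$, and the cost is $c_{1/4}$. In Model II, $Z(x_i)=i$, $Z(y_j)=j-1$, and the cost is $c_{-1/4}$. Both have common support, and $(x_\infty,y_\infty)$ is faithful in both.

Model I explains the editor exactly. For Model II, note that
$$\tfrac{i+(j-1)}2+\tfrac14=\tfrac{i+j}2-\tfrac14 .$$
Thus $J_{-1/4}(i,j-1)$ and $J_{1/4}(i,j)$ differ by a function of $i$ plus a function of $j$. The remaining terms of the two costs differ by at most $3\varepsilon=\delta$. So Assumption 1 holds in both models.

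In each model, $m_0=0$ and $m_1(z)=\omega(r_0)1\{z>\kappa\}$ for the corresponding $\kappa$. Assumption 2 follows from (11). The propensity score is $1/2$ in Model I. In Model II it is $\nu(z+1)/\{\nu(z)+\nu(z+1)\}\in[1/3,2/3]$.

The two models assign the same effect to every text except $x_0$. That text has effect $0$ in Model I and $\omega(r_0)$ in Model II, and its probability is $1/8$. The two values of $\tau_t$ therefore differ by $\omega(r_0)/8$. ∎
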